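\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Free boundary measure in the $p$-Laplacian obstacle problem]{The free boundary in the $p$-Laplacian\\ obstacle problem has finite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Obstacle problem; $p$-Laplacian; free boundary; Hausdorff measure.}
\subjclass[2020]{35R35, 35J92}

\begin{abstract}
We consider the obstacle problem $\min\{-\Delta_p u,\,u-\varphi\}=0$ with a $C^2$ obstacle satisfying $|\nabla\varphi|^{2-p}\Delta_p\varphi\le -c_0<0$.
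Figalli, Krummel, and Ros-Oton showed that the free boundary is countably $(n-1)$-rectifiable, and asked whether its $\mathcal H^{n-1}$ measure is finite near the points where $\nabla\varphi=0$.

We prove that it is, for every $p\in(1,\infty)$, in every dimension, and with no further assumption on the obstacle.
More precisely, its $(n-1)$-dimensional Minkowski content in a ball of radius $r$ is at most $Cr^{n-1}$.
The main ingredient is a monotonicity theorem for solutions in a half-space.
Its proof also shows that a $p$-harmonic function in $\{x_n>0\}$ with $|u|\le Cx_n^2$ vanishes identically.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the free boundary in the obstacle problem
\begin{equation}\label{obst}
\min\bigl\{-\Delta_p u,\,u-\varphi\bigr\}=0,\qquad \Delta_p u=\diver\bigl(|\nabla u|^{p-2}\nabla u\bigr),
\end{equation}
in a domain of $\R^n$, where $n\ge2$ and $1<p<\infty$.
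A solution is a continuous function $u\in W^{1,p}_{\rm loc}$ such that $u\ge\varphi$, $\Delta_pu\le0$ weakly, and $\Delta_pu=0$ in $\{u>\varphi\}$.
Equivalently, $u$ locally minimizes $\int|\nabla u|^p$ among functions lying above $\varphi$.
We write
\[
w=u-\varphi,\qquad \Omega=\{w>0\},\qquad \Lambda=\{w=0\},\qquad \Gamma=\partial\Omega\cap\Lambda .
\]

For $p=2$ and $\Delta\varphi=-1$, the free boundary $\Gamma$ is smooth outside a singular set and has locally finite $\mathcal H^{n-1}$ measure; see \cite{Caf77,Caf98,PSU12}.
For $p\neq2$ the equation is uniformly elliptic near free boundary points with $\nabla\varphi\ne0$, but this is lost at the critical points of the obstacle.
Andersson, Lindgren, and Shahgholian \cite{ALS15} proved that $w$ nevertheless grows at most quadratically away from $\Gamma$.

The free boundary at critical points was first studied by Figalli, Krummel, and Ros-Oton \cite{FKR17}, who found that it can have corners there.
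Under the assumption
\begin{equation}\label{concavity}
|\nabla\varphi|^{2-p}\Delta_p\varphi\le -c_0<0\qquad\text{in}\quad\{\nabla\varphi\ne0\},
\end{equation}
they also showed that $w$ is nondegenerate and that $\Gamma$ is countably $(n-1)$-rectifiable \cite[Theorems 1.5 and 1.8]{FKR17}.
Their argument does not control how $\Gamma\cap\{\nabla\varphi\ne0\}$ accumulates on the critical set, and they left open whether $\Gamma$ has locally finite $\mathcal H^{n-1}$ measure; see the introduction and Remark 3.3 of \cite{FKR17}.
Our main result settles this question under the same hypotheses.
We denote by $N(E,s)$ the least number of balls of radius $s$ needed to cover $E$.

\begin{thm}\label{main}
Let $n\ge2$ and $p\in(1,\infty)$. Let $\varphi\in C^2(B_1)$ satisfy \eqref{concavity}, and let $u$ solve \eqref{obst} in $B_1$.
Then, for every ball $B_r(x_0)\subset B_{1/2}$,
\begin{equation}\label{main-est}
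N\bigl(\Gamma\cap B_r(x_0),s\bigr)\le C\Bigl(\frac rs\Bigr)^{n-1}\qquad\text{for all}\quad s\in(0,r].
\end{equation}
In particular,
\[
\mathcal H^{n-1}\bigl(\Gamma\cap B_r(x_0)\bigr)\le Cr^{n-1}.
\]
The constant $C$ depends only on $n$, $p$, $c_0$, and on the $C^2$ norm of $\varphi$ and the modulus of continuity of $D^2\varphi$ in $B_{15/16}$.
\end{thm}

\begin{rem}
It follows that $\Gamma$ has finite $\mathcal H^{n-1}$ measure in every compact subset of $B_1$, and that $\Lambda$ has locally finite perimeter.
Assumption \eqref{concavity} cannot be dropped. Indeed, any closed nowhere dense set $E$ is the zero set of a smooth $\varphi\le0$, and then $u\equiv0$ is a solution with $\Gamma=E$.
\end{rem}

\begin{rem}
The classical measure estimate is proved by differentiating the equation, and so it uses third derivatives of $\varphi$.
For $C^2$ obstacles a different argument is needed even where $\nabla\varphi\neq0$, and even if $p=2$.
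We give one in Section \ref{sec:noncritical}.
\end{rem}

The problem is uniformly elliptic in a ball of radius comparable to $|\nabla\varphi(x)|$ around each $x\in\Gamma$, and one would like to add up the contributions of these balls.
If $D^2\varphi$ has rank at least two, this gives a geometric series.
If the rank is one, as for $\varphi=-x_n^2$, each dyadic layer $\{x_n\approx2^{-j}\}$ could contain a fixed amount of free boundary, and the sum could diverge.
This is excluded by our second result.
We write $x=(x',x_n)$, and $\nabla'$ and $\Delta'$ act in the variables $x'$.

\begin{thm}\label{halfspace}
Let $n\ge2$ and $p\in(1,\infty)$. There is $\varepsilon=\varepsilon(n,p)\in(0,1)$ with the following property.
Let $u$ solve \eqref{obst} in $\{x_n>0\}$ with $\varphi=-x_n^2$, and assume that $T=\sup|u|/x_n^2$ is finite.
Then $T\in\{0,1\}$, and
\[
\partial_nw\ge\varepsilon|\nabla'w|\qquad\text{in}\quad\{x_n>0\}.
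\]
\end{thm}

\begin{rem}
As a consequence, if $\Delta_pu=0$ and $|u|\le Cx_n^2$ in $\{x_n>0\}$, then $u\equiv0$.
Otherwise a multiple of $u$ would satisfy the hypotheses with $T=1/2$.
\end{rem}

Theorem \ref{halfspace} says that, as long as $w$ vanishes on $\{x_n=0\}$, the contact set lies below the positivity set.
Hence a vertical line can meet the free boundary in many layers only if $u$ detaches from the obstacle at nearby points of $\{x_n=0\}$, at many different scales.
The regions where this happens have bounded overlap, and this will give Theorem \ref{main}.

The proof of Theorem \ref{halfspace} is a Bernstein-type maximum principle.
Maximizing a function of $u$ and $\nabla u$ over a compact family of solutions is a known device; see \cite{Mod85,CGS94}.
Recently, Lee and Oh \cite{LO26} used a two-point maximum principle for the gradient to prove a Liouville theorem for entire $p$-harmonic functions, with a subquadratic growth rate depending on $p$.
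The new point here is an explicit anisotropic function which reaches quadratic growth in a half-space for all $p$ and $n$.
Our covering arguments use stopping times and Carleson packing in the manner of \cite{DS93}.

Finite measure of the free boundary is known for the problem $\Delta_pu=f\chi_{\{u>0\}}$ and some of its variants; see \cite{LS03,CLRT14,YZ26}.
For $p\ne2$ that problem has a different scaling, with solutions growing like $r^{p/(p-1)}$, and those results do not apply to \eqref{obst}.

Section \ref{sec:halfspace} contains the proof of Theorem \ref{halfspace}.
In Section \ref{sec:noncritical} we estimate the free boundary at scales smaller than $|\nabla\varphi|$, and in Section \ref{sec:measure} we prove Theorem \ref{main}.

\section{Solutions in a half-space}\label{sec:halfspace}

We will often use the interior $C^{1,\alpha}$ estimate for \eqref{obst}: if $u$ is a solution in $B_1$, then $\|u\|_{C^{1,\alpha}(B_{1/2})}\le C$, with $\alpha>0$ and $C$ depending only on $n$, $p$, and bounds for $\|u\|_{L^\infty(B_1)}$ and $\|\varphi\|_{C^2(B_1)}$; see \cite{CL91} and \cite[Appendix]{ALS15}.
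In particular, $\nabla u=\nabla\varphi$ on $\Lambda$.
Recall also that a $p$-harmonic function $v$ is smooth where $\nabla v\ne0$, and there
\[
\tr\bigl(a(\nabla v)D^2v\bigr)=0,\qquad a(\xi)=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}.
\]

Let $m=5/4$ if $p\ge2$, and $m=3/2$ if $p<2$.
Given a vector $\zeta\perp e_n$, define
\[
H(\xi)=\frac{(|\xi|+\xi_n)^2}{4|\xi|}+\zeta\cdot\xi,\qquad
R(t)=2\sqrt{\frac{t+m}{1+m}},\qquad
P[v]=\frac{H(\nabla v)}{x_nR(v/x_n^2)},
\]
with $H(0)=0$. The function $H$ is continuous and $1$-homogeneous, and
\begin{equation}\label{H}
H(e_n)=1,\qquad H(-e_n)=0,\qquad H(\xi)\ge\xi_n+\zeta\cdot\xi .
\end{equation}
For $|t|\le1$ we have
\begin{equation}\label{R}
\tfrac23\le R(t)\le2,\qquad 2R(t)\ge m,\qquad R(t)\ge2\sqrt{t_+}.
\end{equation}

\begin{lem}\label{lem-max}
There is $\varepsilon=\varepsilon(n,p)\in(0,1)$ such that the following holds whenever $|\zeta|\le\varepsilon$.
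If $v$ is $p$-harmonic near $e_n$, $|v(e_n)|\le1$, and $P[v](e_n)\ge1$, then $P[v]$ does not have a local maximum at $e_n$.
\end{lem}

\begin{proof}
Suppose that there is such a maximum, with $|\zeta|\le1$. Then $\nabla v(e_n)\ne0$, so $v$ is smooth near $e_n$. We set
\[
q=|\nabla v|,\qquad \nu=\nabla v/q,\qquad \Pi=I-\nu\otimes\nu,\qquad S=D^2v,\qquad a=a(\nabla v),
\]
and, at the point $e_n$,
\[
t=v,\qquad \gamma=\nu\cdot e_n,\qquad e=\Pi e_n,\qquad h=H(\nu).
\]
Thus $|e|^2=1-\gamma^2$, and our assumptions read
\begin{equation}\label{range}
|t|\le1,\qquad qh\ge R(t).
\end{equation}

\smallskip\noindent\emph{Step 1: the conditions at the maximum.}
Differentiating $H(\xi)=\frac14(|\xi|+2\xi_n+\xi_n^2/|\xi|)+\zeta\cdot\xi$ at $\xi=q\nu$, we find
\begin{equation}\label{DH}
\nabla H=h\nu+g,\qquad
D^2H=\frac{|e|^2\,\Pi+2\,e\otimes e}{4q}\ge\frac3{4q}\,e\otimes e,
\end{equation}
where $g=\frac{1+\gamma}2\,e+\Pi\zeta$.
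Consider the linearized operator
\[
\mathcal Lf=\tr(aD^2f)+b\cdot\nabla f,\qquad b=\frac{2(p-2)}q\,\Pi S\nu .
\]
Differentiating the equation gives $\mathcal L(\partial_iv)=0$. Since $b\perp\nabla v$, also $\mathcal Lv=0$.

Let $W=v+mx_n^2$, and let $\mu$ be the value of $qh/\sqrt W$ at $e_n$.
Then $F=H(\nabla v)-\mu\sqrt W$ has a local maximum at $e_n$.
At this point $W=t+m$, $\nabla W=q\nu+2me_n$, and $\mathcal LW=2m(a_{nn}+b_n)$. Therefore
\begin{equation}\label{second}
0\ge\mathcal LF=\tr(aS\,D^2H\,S)-\frac{qhm}W\,b_n+\frac{qh}{W^2}\Bigl(\frac14\,a\nabla W\cdot\nabla W-mWa_{nn}\Bigr).
\end{equation}
As $a_{nn}=1+(p-2)\gamma^2$, the last bracket equals $\Psi_1+(p-2)\Psi_2$, where
\[
\Psi_1=\frac{q^2}4+m(q\gamma-t),\qquad \Psi_2=\frac{q^2}4+m(q\gamma-t\gamma^2).
\]
Write $\frac Wq\,Se=k\nu+l$ with $l\perp\nu$, so that $Wb_n=2(p-2)k$.
Multiplying \eqref{second} by $W^2/q$ and using \eqref{DH}, we get
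\begin{equation}\label{second2}
0\ge\frac34\bigl((p-1)k^2+|l|^2\bigr)-2(p-2)mhk+h\bigl(\Psi_1+(p-2)\Psi_2\bigr).
\end{equation}

If $p\ge2$, we use $\frac34k^2-2mhk\ge-\frac43m^2h^2=-\frac{25}{12}h^2$ to obtain
\begin{equation}\label{large-p}
\Psi_1+(p-2)\Bigl(\Psi_2-\frac{25}{12}h\Bigr)\le0 .
\end{equation}
If $p<2$, we also use $e\cdot\nabla F=0$, which says that $hk+l\cdot g=mh|e|^2$.
Since now $m=3/2$, this gives
\[
\frac34|l|^2+2mhk=\frac34|l|^2-3\,l\cdot g+\frac92h|e|^2\ge\frac92h|e|^2-3|g|^2 .
\]
Moreover $\Psi_2=\Psi_1+\frac32t|e|^2\le\Psi_1+\frac32|e|^2$. Thus \eqref{second2} and $0<2-p<1$ yield
\begin{equation}\label{small-p}
(p-1)\Psi_1+3(2-p)\Bigl(|e|^2-\frac{|g|^2}h\Bigr)\le0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the case $\zeta=0$.}
Here $h=(1+\gamma)^2/4$ and $|g|^2=h|e|^2$.
To contradict \eqref{large-p} and \eqref{small-p}, it suffices to deduce from \eqref{range} that
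\begin{equation}\label{goal}
\Psi_1>0,\qquad\text{and}\qquad \Psi_2>\frac{25}{12}h\quad\text{if }m=\frac54 .
\end{equation}

Assume first that $\gamma<0$, and write $R=R(t)$. Then $1/h\ge4(1+2|\gamma|)$, so $q/4\ge R+m|\gamma|$ by \eqref{R}.
Hence $q^2/4+mq\gamma\ge qR\ge4R^2$.
Since $mt_+\le R^2$, both $\Psi_1$ and $\Psi_2$ are at least $3R^2\ge4/3$.
As $h\le1/4$, this gives \eqref{goal}.

Assume now that $\gamma\ge0$.
If $t\le0$, clearly $\Psi_1>0$.
If $t>0$ and $\gamma\ge1/2$, then $q\gamma\ge R(t)/2\ge t$.
If $t>0$ and $\gamma<1/2$, then $h<9/16$ and $q^2/4\ge t/h^2>3t$.
So $\Psi_1>0$ in all cases.

Finally, let $\gamma\ge0$ and $m=5/4$.
By concavity $R(t)\ge\frac23(t+2)$ on $[-1,1]$, and so $t\le\frac32qh-2$.
Together with $\frac{q^2}4\ge\frac58q-\frac{25}{64}$, this gives
\[
\Psi_2\ge\frac58\,q\,(1+2\gamma-3\gamma^2h)+\frac52\gamma^2-\frac{25}{64}.
\]
The coefficient of $q$ is nonnegative, and $q\ge2/(3h)$.
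Also $(1+2\gamma)/h=4-\gamma^2/h\ge4-\gamma$, because $h\ge\gamma$. Therefore
\[
\Psi_2-\frac{25}{12}h\ge\frac5{12}(4-\gamma)+\frac54\gamma^2-\frac{25}{64}-\frac{25}{48}(1+\gamma)^2
=\frac{35}{48}(1-\gamma)^2+\frac5{192}>0 .
\]

\smallskip\noindent\emph{Step 3: small $\zeta$.}
Consider the set of all $(\zeta,\nu,q,t)$, with $\zeta\perp e_n$, $|\zeta|\le1$, $|\nu|=1$, and $q>0$, which satisfy \eqref{range} and whichever of \eqref{large-p}, \eqref{small-p} corresponds to $p$.
On this set $h\le2$, $|g|\le2$, and $0<1/h\le\frac32q$.
The left-hand side of the relevant inequality is thus at least $\frac{p-1}4q^2-C(1+q)$.
It follows that $q$ and $h$ are bounded and bounded away from zero, and so the set is compact.
By Step 2 it does not meet $\{\zeta=0\}$, and hence it does not meet $\{|\zeta|\le\varepsilon\}$ for some $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{halfspace}]
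If $T=0$ there is nothing to prove, so let $T>0$.
Let $\mathcal F$ be the closure in $C^1_{\rm loc}(\{x_n>0\})$ of the family
\[
r^{-2}u(z'+rx',\,rx_n),\qquad z'\in\R^{n-1},\quad r>0 .
\]
By the $C^{1,\alpha}$ estimate $\mathcal F$ is compact.
It is invariant under the same rescalings, and each $v\in\mathcal F$ is a solution with obstacle $-x_n^2$ and with $|v|\le Tx_n^2$.

By compactness there are $v_0\in\mathcal F$ and $\lambda\in\{1/T,-1/T\}$ with $\lambda v_0(e_n)=1$.
The function $x_n^2$ touches $\lambda v_0$ from above at $e_n$, so $\lambda\nabla v_0(e_n)=2e_n$.
Fix $\zeta\perp e_n$ with $|\zeta|\le\varepsilon$. Then $P[\lambda v_0](e_n)=1$, and therefore
\[
P^*=\max_{v\in\mathcal F}P[\lambda v](e_n)\ge1 .
\]
By the invariance of $\mathcal F$, we have $P[\lambda v]\le P^*$ in $\{x_n>0\}$ for all $v\in\mathcal F$.

Let $v\in\mathcal F$ attain $P^*$.
By Lemma \ref{lem-max}, $v$ is not $p$-harmonic near $e_n$.
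Hence $e_n$ is a contact point, with $v(e_n)=-1$ and $\nabla v(e_n)=-2e_n$. In particular $T\ge1$.
Since $H(-e_n)=0$ we must have $\lambda=-1/T$, and then \eqref{R} gives
\[
1\le P^*=\frac{2/T}{R(1/T)}\le\frac1{\sqrt T}.
\]
Thus $T=P^*=1$ and $\lambda=-1$.
The inequality $P[-u]\le1$, together with \eqref{H} and $R\le2$, now yields $-\partial_nu-\zeta\cdot\nabla u\le2x_n$.
That is, $\partial_nw+\zeta\cdot\nabla w\ge0$ for all $\zeta\perp e_n$ with $|\zeta|\le\varepsilon$.
\end{proof}

\section{The free boundary away from critical points}\label{sec:noncritical}

From now on $u$ and $\varphi$ are as in Theorem \ref{main}, and a constant is called \emph{universal} if it depends only on the quantities listed there.
For a matrix, $|\cdot|$ is the operator norm.
By \cite[Theorem 1]{ALS15} there is a universal $C$ such that
\begin{equation}\label{growth}
w(x)\le C\dist(x,\Lambda)^2\qquad\text{if}\quad x\in B_{7/8}\ \text{ and }\ \dist(x,\Lambda)\le\tfrac1{100}.
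\end{equation}
The aim of this section is the following estimate.

\begin{prop}\label{local}
There are universal constants $\kappa,c,C>0$ such that, if $x_0\in\Gamma\cap B_{3/4}$ and $0<s\le r\le\kappa|\nabla\varphi(x_0)|$, then
\[
\sup_{B_r(x_0)}w\ge cr^2\qquad\text{and}\qquad N\bigl(\Gamma\cap B_r(x_0),s\bigr)\le C(r/s)^{n-1}.
\]
\end{prop}

The idea is that $D^2w$ stays uniformly close in $\Omega$ to a solution of a linear elliptic equation.
Because of this, the free boundary can tilt only on a set of small elliptic measure.

\begin{defi}
Fix $K\ge1$. For $0<\delta<1/4$, let $\mathcal S_\delta$ be the class of nonnegative functions $v\in C^{1,1}(B_{1/\delta})$ with the following properties, where $\Omega(v)=\{v>0\}$ and $\Gamma(v)=\partial\Omega(v)\cap B_{1/\delta}$.
\begin{itemize}
\item[(a)] $0\in\Gamma(v)$, $|D^2v|\le K$, $v\in C^2(\Omega(v))$, and $|\Delta v-1|\le\delta$ in $\Omega(v)$.
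\item[(b)] There are a symmetric $\delta$-Lipschitz matrix $A$ on $B_{1/\delta}$ with $|A-I|\le\delta$, and a matrix $G=(G_{ij})$ on $\Omega(v)$, such that
\[
\diver(A\nabla G_{ij})=0\qquad\text{and}\qquad|G-D^2v|\le\delta\qquad\text{in}\quad\Omega(v).
\]
\end{itemize}
\end{defi}

We write $v_{x,r}(z)=r^{-2}v(x+rz)$.
If $v\in\mathcal S_\delta$ and $x\in\Gamma(v)\cap B_{1/(2\delta)}$, then $v_{x,r}\in\mathcal S_{\delta'}$ with $\delta'=\max\{1,2r\}\delta$, provided $\delta'<1/4$.
By (a) and the maximum principle we have the usual nondegeneracy
\begin{equation}\label{nondeg}
\sup_{B_r(x)}v\ge\frac{r^2}{4n}\qquad\text{if}\quad x\in\Gamma(v),\quad B_r(x)\subset B_{1/\delta}.
\end{equation}

Suppose that $v_k\in\mathcal S_{\delta_k}$ and $\delta_k\to0$.
A subsequence converges in $C^1_{\rm loc}(\R^n)$ to a \emph{global solution}, that is, a function $v_0\ge0$ with $|D^2v_0|\le K$, $\Delta v_0=\chi_{\{v_0>0\}}$, and $0\in\Gamma(v_0)$.
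By \eqref{nondeg}, limits of points of $\Gamma(v_k)$ lie in $\Gamma(v_0)$.
By (b) and interior H\"older estimates, $D^2v_k\to D^2v_0$ locally uniformly in any ball contained in all the sets $\Omega(v_k)$.
We refer to these facts as \emph{compactness}.

We will use two known results.
\begin{itemize}
\item[(I)] Every global solution $v_0$ is convex. Either it is a quadratic polynomial, so that $\Gamma(v_0)$ is a linear subspace, or its zero set has nonempty interior. In the second case $\Gamma(v_0)$ is a smooth hypersurface and $v_0$ is smooth in $\Omega(v_0)$ up to $\Gamma(v_0)$. See \cite{Caf77,Caf98,KN77,PSU12}.
\item[(II)] Let $D$ be a bounded Lipschitz domain, $A$ a uniformly elliptic Lipschitz matrix, and $\omega^X$ the elliptic measure of $\diver(A\nabla\,\cdot\,)$ in $D$ with pole $X$. Then $\mathcal H^{n-1}(E)\le C\,\omega^X(E)^\alpha$ for all Borel sets $E\subset\partial D$. The constants $C,\alpha>0$ depend only on $n$, the Lipschitz character and diameter of $D$, a lower bound for $\dist(X,\partial D)$, and the ellipticity and Lipschitz constants of $A$. This is the $A_\infty$ property of \cite{Dah77,KP01}.
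\end{itemize}
From (I) we deduce that, for each fixed $L$ and uniformly for $v\in\mathcal S_\delta$,
\begin{equation}\label{convex}
D^2v\ge-o(1)I\quad\text{in}\quad\Omega(v)\cap B_{2L},\qquad\text{as }\delta\to0 .
\end{equation}
Indeed, given $z\in\Omega(v)\cap B_{2L}$, take a nearest point $x\in\Gamma(v)$ and apply compactness to $v_{x,|z-x|}$.

We say that $v$ has \emph{property $(M,\theta)$} if, for every $s\in(0,1]$, the set $\Gamma(v)\cap\overline B_1$ can be covered by at most $Ms^{1-n}$ balls of radius $s$, together with finitely many balls $B_{r_i}(x_i)$ such that
\[
x_i\in\Gamma(v)\cap B_2,\qquad r_i\ge s,\qquad\sum_ir_i^{n-1}\le\theta .
\]

\begin{lem}\label{lem-flat}
There is $M_0=M_0(n,K)$ such that the following holds.
For every $\theta>0$ there is $\delta>0$ such that every $v\in\mathcal S_\delta$ with $|\nabla'v|\le\delta$ in $B_{1/\delta}$ has property $(M_0,\theta)$.
\end{lem}

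\begin{proof}
Let $L=30K$ and fix $s\in(0,1]$.
In this proof $c$, $C$, and $\eta$ depend only on $n$ and $K$, and $o(1)$ tends to zero with $\delta$, uniformly in $v$ and $s$.

\smallskip\noindent\emph{Step 1: stopping radii.}
For $x\in\Gamma(v)\cap\overline B_1$ and $0<r\le L$, set
\[
\beta(x,r)=\frac1r\sup_{B_{3r}(x)}|\nabla'v| .
\]
There is $\eta>0$ such that, if $\delta$ is small and $\beta(x,r)\le\eta$, then
\begin{equation}\label{oneD}
\bigl|\pm\partial_nv(x\pm te_n)-(t-t^\pm)_+\bigr|\le r/8\qquad\text{for}\quad0\le t\le2r,
\end{equation}
for some numbers $t^\pm\ge0$, at least one of which is zero.
This follows from compactness, since a global solution which depends only on $x_n$ in $B_3$ has exactly this form.

Let $r(x)$ be the supremum of $\{s\}\cup\{r\le L:\beta(x,r)\ge\eta\}$, so that $r(x)\le\max\{s,\delta/\eta\}\le1$.
Then $\beta(x,r)\le\eta$ for $r(x)\le r\le L$, and $\beta(x,r(x))=\eta$ if $r(x)>s$.
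We claim that, for one choice of sign,
\begin{equation}\label{cone}
\pm\partial_nv(x\pm te_n)\ge t/2\qquad\text{for}\quad r(x)/2\le t\le L .
\end{equation}
Apply \eqref{oneD} with $r=r(x)$ and choose the sign for which $t^\pm=0$. This gives \eqref{cone} for $t\le2r(x)$.
If the inequality holds at $t=r\in[r(x),L]$, then \eqref{oneD} at scale $r$ gives first $r-t^\pm\ge3r/8$, and then the inequality at $t=2r$. The claim follows by iteration.

By symmetry it suffices to cover the set $\Gamma^+$ of points $x$ for which \eqref{cone} holds with the plus sign.
Since $|D^2v|\le K$, for these points
\begin{equation}\label{cone2}
B_{t/(2K)}(x+te_n)\subset\Omega(v)\qquad\text{for}\quad r(x)/2\le t\le L .
\end{equation}
By Vitali's lemma there are finitely many disjoint balls $B_{r_i}(x_i)$, with $x_i\in\Gamma^+$ and $r_i=r(x_i)$, such that the balls $B_{5r_i}(x_i)$ cover $\Gamma^+$.

Let $i\ne j$, and suppose that $t=(x_j-x_i)\cdot e_n\ge0$.
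If $t\ge r_i/2$, then $|x_i'-x_j'|\ge t/(2K)$ by \eqref{cone2}.
If $t<r_i/2$, then $|x_i'-x_j'|\ge t$ because $|x_i-x_j|\ge r_i$. Hence
\begin{equation}\label{graph}
|(x_i-x_j)\cdot e_n|\le2K|x_i'-x_j'|,\qquad r_i+r_j\le3K|x_i'-x_j'| .
\end{equation}
The $(n-1)$-dimensional balls of center $x_i'$ and radius $r_i/(3K)$ are therefore disjoint, and $\sum r_i^{n-1}\le C$.
So the balls $B_{5r_i}(x_i)$ with $r_i=s$ can be covered by $Cs^{1-n}$ balls of radius $s$.
It remains to show that $\sum_{i\in J}r_i^{n-1}=o(1)$, where $J=\{i:r_i>s\}$. We may assume $J\ne\emptyset$.

\smallskip\noindent\emph{Step 2: the Hessian at a stopping radius.}
Let $z_i=x_i+r_ie_n$. We claim that, for small $\delta$,
\begin{equation}\label{tilt}
\Delta'v(z_i)\ge c>0\qquad\text{for all}\quad i\in J .
\end{equation}
Otherwise, compactness applied to $v_{x_i,r_i}$ gives a global solution $v_0$ with
\[
\partial_nv_0(e_n)\ge\tfrac12,\qquad\Delta'v_0(e_n)\le0,\qquad\sup_{B_3}|\nabla'v_0|=\eta .
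\]
Let $U$ be the component of $\Omega(v_0)$ containing $e_n$.
In $U$ the function $\Delta'v_0$ is harmonic and nonnegative, so it vanishes. By convexity, $D^2v_0=e_n\otimes e_n$ in $U$.
Since $v_0$ and $\nabla v_0$ vanish on $\partial U\ne\emptyset$, we get $v_0=\frac12(x_n-t_0)^2$ in $U$ for some $t_0$, and $U$ is a half-space.
Thus the convex function $v_0$ vanishes on $\{x_n=t_0\}$, and so it is independent of $x'$ in all of $\R^n$.
This is a contradiction.

\smallskip\noindent\emph{Step 3: elliptic measure.}
Define
\[
f(x')=\min_{i\in J}\bigl(z_i\cdot e_n+5K|x'-x_i'|\bigr),\qquad D=\{|x'|<2,\ f(x')<x_n<L-2\},
\]
and $X=(L-3)e_n$.
Since $-1\le f\le17K$ for $|x'|\le2$, the domain $D$ is Lipschitz with constants depending only on $n$ and $K$, and $B_1(X)\subset D$.
By \eqref{cone2} we have $\overline D\subset\Omega(v)$, and by \eqref{graph} each $z_i$, $i\in J$, lies on the graph of $f$.

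By \eqref{convex} and (b), we can add a positive constant of size $o(1)$ to $\sum_{k<n}G_{kk}$ to obtain a nonnegative solution $h$ of $\diver(A\nabla h)=0$ in $\Omega(v)\cap B_{2L}$.
Since $|\nabla'v|\le\delta$ and $B_1(X)\subset\Omega(v)$, compactness gives $\Delta'v(X)=o(1)$, and hence $h(X)=o(1)$.
On the other hand, \eqref{tilt}, \eqref{cone2}, and Harnack's inequality give $h\ge c$ on
\[
E=\partial D\cap\bigcup_{i\in J}B_{r_i/(4K)}(z_i).
\]
Therefore $\omega^X(E)\le Ch(X)=o(1)$.
The balls in this union are disjoint by \eqref{graph}, so (II) yields $\sum_{i\in J}r_i^{n-1}\le C\mathcal H^{n-1}(E)=o(1)$.
\end{proof}

We next remove the flatness assumption.

\begin{lem}\label{lem-cover}
There are $\delta_0>0$ and $C$, depending only on $n$ and $K$, such that $N(\Gamma(v)\cap\overline B_1,s)\le Cs^{1-n}$ for all $v\in\mathcal S_{\delta_0}$ and $s\in(0,1]$.
\end{lem}

\begin{proof}
We first show that, for some $\delta_0$ and $M$, every $v\in\mathcal S_{\delta_0}$ has property $(M,2^{1-n})$.
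If not, there are $v_k\in\mathcal S_{1/k}$ without property $(k,2^{1-n})$, and we may assume that they converge to a global solution $v_0$.
By (I), $\Gamma(v_0)$ is a smooth submanifold of some dimension $d\le n-1$.

Let $r>0$ be small, to be fixed below, and let $\{y_l\}$ be a maximal $r$-separated subset of $\Gamma(v_k)\cap\overline B_1$.
For large $k$ it has at most $C_0r^{-d}$ points, where $C_0$ depends only on $v_0$.
For $s\ge r$ and large $k$, the whole of $\overline B_1$ is covered by $ks^{1-n}$ balls of radius $s$. So we only need to consider $s<r$.

If $d\le n-2$, we take $r$ with $C_0r\le2^{1-n}$ and use the balls $B_r(y_l)$.
If $d=n-1$, let $\delta$ be given by Lemma \ref{lem-flat} for $\theta=2^{1-n}/C_0$.
By (I), we have $|\partial_ev_0(x)|\le C|x-y|^2$ for $y\in\Gamma(v_0)\cap\overline B_1$, for $x$ near $y$, and for unit vectors $e$ tangent to $\Gamma(v_0)$ at $y$, uniformly in $y$.
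Hence, if $r$ is small and $k$ is large, each $(v_k)_{y_l,r}$ satisfies the hypotheses of Lemma \ref{lem-flat} after a rotation.
We apply the lemma at scale $s/r$ and collect the resulting covers. This gives at most $C_0M_0s^{1-n}$ balls of radius $s$, and further balls with $\sum r_i^{n-1}\le C_0\theta$.
In both cases $v_k$ has property $(k,2^{1-n})$ for large $k$, a contradiction.

Now fix $s_0>0$, and let $\Theta<\infty$ be the supremum of $s^{n-1}N(\Gamma(v)\cap\overline B_1,s)$ over $v\in\mathcal S_{\delta_0}$ and $s\in[s_0,1]$.
The radii in property $(M,2^{1-n})$ satisfy $s\le r_i\le1/2$, so $v_{x_i,r_i}\in\mathcal S_{\delta_0}$ and $s/r_i\in[s_0,1]$. Thus
\[
s^{n-1}N\bigl(\Gamma(v)\cap\overline B_1,s\bigr)\le M+\Theta\sum_ir_i^{n-1}\le M+\Theta/2 .
\]
It follows that $\Theta\le2M$, independently of $s_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $\rho=|\nabla\varphi(x_0)|>0$.
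By \eqref{growth} and the rescaled $C^{1,\alpha}$ estimate, $[\nabla u]_{C^\alpha}\le C\rho^{1-\alpha}$ in $B_{c\rho}(x_0)$.
Decreasing $c$, we have $\rho/2\le|\nabla u|\le2\rho$ in this ball.

Let $x\in\Omega\cap B_{c\rho/2}(x_0)$, let $d=\dist(x,\Lambda)$, and let $\ell$ be the affine function tangent to $\varphi$ at $x$.
In $B_d(x)$ we have $|u-\ell|\le Cd^2$ and $\tr(a(\nabla u)D^2(u-\ell))=0$.
Schauder estimates give $|D^2u(x)|\le C$.
Since $\nabla w$ is continuous and vanishes on $\Lambda$, it follows that $\nabla w$ and $\nabla u$ are Lipschitz in $B_{c\rho/2}(x_0)$, with a universal constant.

Consequently the matrix $A=(|\nabla u|/\rho)^{p-2}a(\nabla u)$ satisfies $|\nabla A|\le C/\rho$ in this ball.
Differentiating $\Delta_pu=0$ twice, we get
\[
\diver(A\nabla\partial_{ij}u)=-\diver(\partial_jA\,\nabla\partial_iu)\qquad\text{in}\quad\Omega\cap B_{c\rho/2}(x_0).
\]
For small $\tau>0$, let $F_{ij}\in H^1_0(B_{\tau\rho}(x_0))$ solve
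\[
\diver(A\nabla F_{ij})=-\diver(\chi_\Omega\,\partial_jA\,\nabla\partial_iu).
\]
The vector field on the right is bounded by $C/\rho$, so $|F_{ij}|\le C\tau$ by \cite[Theorem 8.16]{GT01} and scaling.
The entries of $G=D^2u-F-D^2\varphi(x_0)$ then solve $\diver(A\nabla G_{ij})=0$ in $\Omega\cap B_{\tau\rho}(x_0)$.

Let $a_0=A(x_0)$ and $\lambda=-\tr(a_0D^2\varphi(x_0))$. By \eqref{concavity}, $c_0\le\lambda\le C$.
In $\Omega\cap B_{\tau\rho}(x_0)$ we have
\[
|G-D^2w|+|\tr(a_0D^2w)-\lambda|\le C\tau+C\operatorname*{osc}_{B_{\tau\rho}(x_0)}D^2\varphi .
\]
Now consider
\[
v(z)=\frac{w(x_0+t\,a_0^{1/2}z)}{\lambda t^2}.
\]
Its Hessian is bounded by a universal $K$. Let $\delta_0$ be given by Lemma \ref{lem-cover}.
Choosing $\tau$ small, we see that $v\in\mathcal S_{\delta_0}$ whenever $t/\rho$ is smaller than a universal constant, with the matrices $a_0^{-1/2}Aa_0^{-1/2}$ and $\lambda^{-1}a_0^{1/2}Ga_0^{1/2}$ in (b).
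The two assertions follow from \eqref{nondeg} and Lemma \ref{lem-cover}.
\end{proof}

\section{Measure of the free boundary}\label{sec:measure}

We now add up the estimates of Proposition \ref{local}.
Where $D^2\varphi$ is close to $-2e_n\otimes e_n$, we replace $x_n$ by the coordinate
\[
y(x)=-\tfrac12\partial_n\varphi(x),\qquad\text{and we set}\qquad\Phi(x)=(x',y(x)).
\]
With $s_j=2^{-j}$ and $\varepsilon$ as in Theorem \ref{halfspace}, we define the boxes
\[
Q_j(x')=\bigl\{z:\ s_j\le y(z)\le2s_j,\ |z'-x'|\le\varepsilon\,y(z)/4\bigr\},\qquad j\in\mathbb Z .
\]
They will only be used well inside a ball on which $\Phi$ is a diffeomorphism. Each box is then connected, and consecutive boxes intersect.
The next lemma is a stable form of Theorem \ref{halfspace}.

\begin{lem}\label{lem-order}
For every $K_0\ge1$ there is $\delta=\delta(n,p,K_0)\in(0,\frac1{100})$ with the following property.
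Let $u$ solve \eqref{obst} in $B_{1/\delta}$, with a $C^2$ obstacle satisfying
\[
\varphi(0)=\partial_n\varphi(0)=0,\qquad|\nabla\varphi(0)|\le\delta,\qquad|D^2\varphi+2e_n\otimes e_n|\le\delta .
\]
Write $Q_j=Q_j(0)$. Assume that $w\le K_0(|y|+\delta)^2$ in $B_{1/\delta}$, and that
\begin{equation}\label{nondeg2}
\sup_{B_t(z)}w\ge t^2/K_0\qquad\text{for}\quad z\in\Gamma\cap(Q_0\cup Q_2\cup Q_3),\quad0<t\le1/K_0 .
\end{equation}
If $Q_0$ meets $\Gamma$, then $Q_{-2}\subset\Omega$ and $Q_2\cup Q_3\subset\operatorname{int}\Lambda$.
\end{lem}

\begin{proof}
Consider a sequence of counterexamples $u_k$ with $\delta_k\to0$.
Then $\varphi_k\to-x_n^2$ in $C^2_{\rm loc}$, and the boxes converge to the corresponding boxes $Q_j^\infty$ for $y=x_n$.
Along a subsequence, $u_k$ converges in $C^1_{\rm loc}$ to a solution with obstacle $-x_n^2$ and with $0\le w\le K_0x_n^2$.
By \eqref{nondeg2}, the limit has a free boundary point $z\in Q_0^\infty$.

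By Theorem \ref{halfspace}, in $\{x_n>0\}$ the function $w$ is nondecreasing in all directions of the open cone $\mathcal C=\{|x'|<\varepsilon x_n\}$.
Hence $w=0$ in $(z-\mathcal C)\cap\{x_n>0\}$.
Also $w>0$ in $z+\mathcal C$, since otherwise $w$ would vanish near $z$.
If $x$ belongs to $Q^\infty_{-2}$, $Q^\infty_2$, or $Q^\infty_3$, then $x_n$ and $z_n$ differ by a factor of at least $2$, so that
\[
|x'-z'|\le\frac\varepsilon4(x_n+z_n)\le\frac{3\varepsilon}4|x_n-z_n| .
\]
Thus $w>0$ on $Q^\infty_{-2}$, and $w=0$ in a neighborhood of $Q^\infty_2\cup Q^\infty_3$.

For large $k$ we deduce that $w_k>0$ on $Q_{-2}$ and, by \eqref{nondeg2}, that the connected set $Q_2\cup Q_3$ does not meet the free boundary of $u_k$.
It cannot lie in $\{w_k>0\}$ for infinitely many $k$, because $-x_n^2$ is not $p$-harmonic near $e_n/4$.
So it lies in the interior of the contact set, a contradiction.
\end{proof}

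\begin{proof}[Proof of Theorem \ref{main}]
If $\varphi$ is constant, then $\Gamma=\emptyset$ by the strong minimum principle for supersolutions.
Otherwise $\{\nabla\varphi\ne0\}$ is dense, by \cite[Lemma 3.1]{FKR17}.
Then \eqref{concavity} and continuity imply that the smallest eigenvalue of $D^2\varphi$ is at most $-c_0/(n+p-2)$ at every point.

It is enough to prove \eqref{main-est} for all $x_0\in B_{1/2}$ and $r\le r_0$, where $r_0$ is small and universal.
After a rotation, and after multiplying $u$ and $\varphi$ by a constant with universal upper and lower bounds, we may assume that $D^2\varphi(x_0)$ is diagonal and $\partial_{nn}\varphi(x_0)=-2$.
If $|\nabla\varphi(x_0)|/r$ is larger than a suitable universal constant, \eqref{main-est} follows from Proposition \ref{local}.
So we may also assume that
\[
|\nabla\varphi|\le C_1r\qquad\text{in}\quad B_r(x_0),
\]
with $C_1$ universal.

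Let $K_0$ be large in terms of the constants in \eqref{growth} and Proposition \ref{local}, and let $\delta$ be given by Lemma \ref{lem-order}.
Choose $r_1\le1/4$ such that $|D^2\varphi-D^2\varphi(x_0)|\le\delta/4$ in $B_{r_1}(x_0)$.
These constants are universal.
In $B_{r_1}(x_0)$ we have $|D\Phi-I|\le\delta$, so $\Phi$ is a $2$-bi-Lipschitz diffeomorphism whose image contains $B_{r_1/2}(\Phi(x_0))$.
All points considered below are within distance $Cr$ of $x_0$, and we take $r_0$ so small that they lie well inside this chart.

Set
\[
\Gamma_j=\bigl\{z\in\Gamma\cap B_r(x_0):\ s_j\le|\nabla\varphi(z)|<2s_j\bigr\},\qquad N_j=N(\Gamma_j,s_j).
\]
The set $\Gamma_j$ is empty unless $s_j\le C_1r$.
It can be covered by $CN_j$ balls of radius $\kappa s_j$ centered on $\Gamma_j$, so Proposition \ref{local} gives $N(\Gamma_j,s)\le CN_j(s_j/s)^{n-1}$ whenever $s_j\ge s$.
The rest of $\Gamma\cap B_r(x_0)$ lies in $B_r(x_0)\cap\{|y|\le s\}$, which is covered by $C(r/s)^{n-1}$ balls of radius $s$.
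Hence it remains to prove that
\begin{equation}\label{packing}
\sum_jN_js_j^{n-1}\le Cr^{n-1}.
\end{equation}

\smallskip\noindent\emph{Case 1.} Assume that $|\partial_{ii}\varphi(x_0)|>\delta/2$ for some $i<n$, say $i=1$.

The map $x\mapsto\bigl(\partial_1\varphi(x)/\partial_{11}\varphi(x_0),\,x_2,\dots,x_{n-1},\,y(x)\bigr)$ has differential within $3/4$ of the identity in $B_{r_1}(x_0)$, so it is bi-Lipschitz.
On $\Gamma_j$, two of its components are bounded by $Cs_j$.
Thus $N_j\le C(r/s_j)^{n-2}$, and summing over $s_j\le C_1r$ gives \eqref{packing}.

\smallskip\noindent\emph{Case 2.} Otherwise, $|D^2\varphi+2e_n\otimes e_n|\le\delta$ in $B_{r_1}(x_0)$.

Let $B'\subset\R^{n-1}$ be the ball of center $x_0'$ and radius $(1+C_1)r$, and define
\[
X(x')=\Phi^{-1}(x',0),\qquad\sigma(x')=|\nabla\varphi(X(x'))|,\qquad d(x')=\dist(X(x'),\Lambda).
\]
For $x'\in B'$, we call an index $j$ \emph{active} at $x'$ if
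\[
\sigma(x')/\delta\le s_j\le C_1r\qquad\text{and}\qquad Q_j(x')\cap\Gamma\ne\emptyset .
\]
We call an active index \emph{detached} if $d(z')>\delta s_j$ for some $z'$ with $|z'-x'|\le s_j/\delta$.
Let $\mathcal A(x')$ and $\mathcal D(x')$ be the numbers of active and of detached indices. We claim that
\begin{equation}\label{count}
\mathcal A\le2+3\mathcal D\qquad\text{and}\qquad\int_{B'}\mathcal D\,dx'\le Cr^{n-1}.
\end{equation}

To prove the first inequality, fix $x'$, write $X=X(x')$, and let $j$ be active but not detached.
Then $\dist(z,\Lambda)\le2|y(z)|+\delta s_j$ for $z\in B_{s_j/\delta}(X)$.
We apply Lemma \ref{lem-order} to $s_j^{-2}\bigl(u(X+s_j\,\cdot\,)-\varphi(X)\bigr)$.
Its growth hypothesis follows from \eqref{growth}. Its hypothesis \eqref{nondeg2} follows from Proposition \ref{local}, since $|\nabla\varphi|\ge s_j/4$ on the boxes involved.
We obtain
\begin{equation}\label{order}
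Q_{j-2}(x')\subset\Omega,\qquad Q_{j+2}(x')\cup Q_{j+3}(x')\subset\operatorname{int}\Lambda .
\end{equation}

Let $j^*$ be the smallest active index with $j^*\ge j+2$, if there is one. By \eqref{order}, $j^*\ge j+4$.
The boxes $Q_i(x')$ with $j+2\le i<j^*$ do not meet $\Gamma$, and their union is connected, so they all lie in $\Lambda$.
In particular $Q_{j^*-2}(x')\subset\Lambda$.
Thus \eqref{order} fails for $j^*$, and so $j^*$ is detached.
Two indices $j$ with the same $j^*$ differ by at most one, and the same is true of two indices for which $j^*$ does not exist.
Hence at most $2+2\mathcal D$ active indices are not detached, which proves the first inequality.

For the second one, let $j$ be detached at $x'$, and take $z'$ as in the definition.
Since $Q_j(x')$ meets $\Lambda$, we have $\delta s_j<d(z')\le Cs_j$.
As $d$ is $2$-Lipschitz, the ball of center $z'$ and radius $\delta s_j/4$ lies in
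\[
E_j=\bigl\{\xi'\in\R^{n-1}:\ |\xi'-x_0'|\le C_2r,\quad\delta s_j/2\le d(\xi')\le C_2s_j\bigr\},
\]
with $C_2$ universal.
So $E_j$ has measure at least $cs_j^{n-1}$ within distance $Cs_j$ of $x'$.
By Fubini's theorem, the set of $x'\in B'$ at which $j$ is detached has measure at most $C|E_j|$.
The sets $E_j$ have bounded overlap, so $\sum_j|E_j|\le Cr^{n-1}$. This proves \eqref{count}.

Therefore $\int_{B'}\mathcal A\le Cr^{n-1}$.
Reflecting in $x_n$, the same bound holds for the number $\mathcal A^-$ of active indices defined with $-y$ in place of $y$.

Finally, let $U_j\subset B'$ be the set of points $x'$ such that $|x'-z'|<\varepsilon s_j/16$ for some $z\in\Gamma_j$.
Since $|y|\le s_j$ on $\Gamma_j$, we have $N_js_j^{n-1}\le C|U_j|$.
For such $x'$ and $z$ we have $|X(x')-z|\le3s_j$.
As $\nabla'\varphi$ is $\delta$-Lipschitz and $\partial_n\varphi(X(x'))=0$, it follows that
\[
\bigl|\sigma(x')-|\nabla'\varphi(z)|\bigr|\le3\delta s_j ,
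\]
and in particular $\sigma(x')\le3s_j$.
For a given $x'$, only a bounded number of indices $j$ satisfy $\delta s_j/4<\sigma(x')\le3s_j$.
If instead $\sigma(x')\le\delta s_j/4$, then $|\nabla'\varphi(z)|\le s_j/2$, and so $s_j/4\le|y(z)|\le s_j$.
In this case $j+1$ or $j+2$ is active at $x'$, either for $y$ or for $-y$. We conclude that
\[
\sum_jN_js_j^{n-1}\le C\int_{B'}\sum_j\chi_{U_j}\,dx'\le C\int_{B'}\bigl(1+\mathcal A+\mathcal A^-\bigr)\,dx'\le Cr^{n-1}.
\]
This is \eqref{packing}, and the proof is complete.
\end{proof}

\end{document}
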